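\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Open Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\intrr}{\mathop{\mathrm{int}}}

\title[Minimal laminations with many Gibbs $u$-states]{Minimal strong unstable laminations with infinitely many Gibbs $u$-states}
\author{Claude}
\date{Autonomous unpublished manuscript}

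\begin{document}

\begin{abstract}
We construct a uniformly hyperbolic attractor with a splitting $E^s\oplus E^c\oplus E^u$, $\dim E^c=1$, in which every strong unstable leaf is dense, but which carries infinitely many ergodic Gibbs $u$-states. Thus minimality of the strong unstable lamination does not imply uniqueness of the Gibbs $u$-state, even for a one-dimensional center. We also construct a $C^\infty$ partially hyperbolic attractor with one-dimensional center and minimal strong unstable lamination that has no physical measure. Both examples rest on the drift mechanism found by Goverse and Kleptsyn for non-invertible random dynamical systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Initial question and statement of the main result}

The unstable lamination of a mixing hyperbolic attractor is minimal, and by a classical theorem of R.~Bowen and B.~Marcus~\cite{BM} it is also uniquely ergodic. Correspondingly, only one invariant measure, the SRB measure, is absolutely continuous along its leaves. For a partially hyperbolic attractor, with a splitting $E^s\oplus E^c\oplus E^u$, the analogous objects are the \emph{Gibbs $u$-states} of Ya.~Pesin and Ya.~Sinai~\cite{PS}: the invariant measures that are absolutely continuous along the strong unstable leaves. They always exist, and every physical measure is one of them. Their supports are unions of leaves, so minimality of the strong unstable lamination removes the evident way of having several.

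Minimality has indeed led to uniqueness in many situations. C.~Bonatti and M.~Viana~\cite{BV} used it to obtain a unique physical measure when the center is mostly contracting. S.~Crovisier and M.~Poletti~\cite[Proposition~8.2]{CP} showed that a minimal strong unstable foliation has a single Gibbs $u$-state as soon as one such state has negative center exponent. For an expanding center, uniqueness was conjectured for certain Anosov diffeomorphisms of $\mathbb{T}^3$ by A.~Gogolev, I.~Maimon and A.~Kolmogorov~\cite{GMK}, and rigidity theorems in this direction were proved in~\cite{Katz,ALMS,EPZ}. A.~Avila, S.~Crovisier and A.~Wilkinson~\cite{ACW} have announced, jointly with A.~Eskin, R.~Potrie and Z.~Zhang, that for partially hyperbolic Anosov diffeomorphisms of $\mathbb{T}^3$ with expanding center the strong unstable foliation is always minimal, and that the Gibbs $u$-state is unique unless $E^s\oplus E^u$ is integrable.

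All these uniqueness results assume either a negative exponent or some non-integrability. They leave open a basic question: \emph{if the center is one-dimensional, does minimality alone force the Gibbs $u$-state to be unique?} One-dimensional dynamics suggests that it should. A minimal circle homeomorphism is uniquely ergodic, and a minimal random system of circle homeomorphisms has a unique stationary measure~\cite{Mal}. We show that the answer is nevertheless negative, even under uniform hyperbolicity.

\begin{theorem}[Main result]\label{thm:main}
There exists a $C^\infty$ diffeomorphism $\Psi$ of a sphere with a partially hyperbolic attractor $\Lambda$, $\dim E^c=\dim E^u=1$, such that:
\begin{itemize}
\item The bundle $E^c$ is uniformly expanded, so $\Lambda$ is uniformly hyperbolic.
\item Every strong unstable leaf is dense in $\Lambda$. In particular, $\Lambda$ is topologically mixing.
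\item There are infinitely many distinct ergodic Gibbs $u$-states on $\Lambda$, each of full support, and each carried by a countable union of hypersurfaces transverse to $E^c$. None of them is the SRB measure.
\end{itemize}
\end{theorem}

\begin{remark}
The bundle $E^s\oplus E^u$ is integrable in our examples, in agreement with the rigidity theorems quoted above. The dimension of the sphere is large, and we do not try to optimize it. Our examples are proper attractors, and the construction does not answer the following question.
\end{remark}

\begin{question}
Can the Gibbs $u$-state be non-unique for a diffeomorphism that is partially hyperbolic on the whole of a closed manifold, with one-dimensional center and minimal strong unstable foliation?
\end{question}

\subsection{Further discussion: attractors without physical measures}

Once uniqueness is lost, one can ask whether minimality at least guarantees that typical orbits have statistics. S.~Crovisier, D.~Yang and J.~Zhang~\cite{CYZ} proved that for a one-dimensional center the center Lyapunov exponent exists Lebesgue-almost everywhere, and gave an example where the empirical measures do not converge. In that example the orbits oscillate between two invariant tori, so the strong unstable foliation is not minimal. Our second result shows that such proper invariant sets are not needed.

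\begin{theorem}\label{thm:historic}
There exists a $C^\infty$ diffeomorphism $\Psi$ of a sphere with a partially hyperbolic attractor $\Lambda$, $\dim E^c=\dim E^u=1$, such that:
\begin{itemize}
\item Every strong unstable leaf is dense in $\Lambda$.
\item For Lebesgue-a.e.\ point $b$ in the basin of $\Lambda$, the measures $\frac1n\sum_{j<n}\delta_{\Psi^j(b)}$ do not converge. In particular, $\Lambda$ carries no physical measure.
\end{itemize}
\end{theorem}

\subsection{Plan of the paper and sketch of the proof}

The starting point is an idea of V.~Goverse and V.~Kleptsyn~\cite{GK}. They consider random compositions of non-invertible piecewise affine circle maps whose slopes are powers of~$2$. The power of $2$ in the denominator of a dyadic point then performs a random walk. If the doubling map is applied often enough, this walk drifts towards zero, and there is an atomic stationary measure although there is no finite invariant set.

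After the definitions of Section~\ref{sec:prelim}, we adapt this idea in Section~\ref{sec:affine}. We use slopes $27\cdot 2^a$, so that a map can increase the denominator and still be expanding. This gives a uniformly expanding random system in which all orbits are dense, and in which the drift acts separately on the rationals with each given odd part of the denominator. To avoid break points, we let the maps act on a branched curve.

It is a familiar principle that random systems serve as models for partially hyperbolic ones~\cite{GI}. However, the step skew product of a random system is discontinuous over a connected base, and interpolating between its maps would destroy the arithmetic. We instead glue the two sides of each discontinuity along a correspondence. The outcome is Theorem~\ref{thm:realization}, which realizes the step skew product exactly as a factor of a smooth attractor. We state it in Section~\ref{ss:framework} and deduce Theorem~\ref{thm:main} in Section~\ref{ss:drift}.

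Section~\ref{sec:smooth} proves Theorem~\ref{thm:historic}. As in~\cite{GK}, we use the smoothing of \'E.~Ghys and V.~Sergiescu~\cite{GS}, and the drift forces random orbits to follow the orbits of a single map with neutral fixed points. We give this map two such points; the resulting oscillation is a known phenomenon for interval maps, see~\cite{ATZ}.

The proof of Theorem~\ref{thm:realization} is postponed to Section~\ref{sec:construction}. It uses branched manifolds in the manner of R.~Williams~\cite{W}, followed by a higher-dimensional form of the solenoid and untwisting constructions of~\cite{GK}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partially hyperbolic attractors}

Let $\Psi$ be a $C^\infty$ diffeomorphism of a closed manifold, and let $M$ be a compact set with $\Psi(M)\subset\intrr M$. The set $\Lambda=\bigcap_{n\ge0}\Psi^n(M)$ is an \emph{attractor}, with \emph{basin} $\bigcup_{n\ge 0}\Psi^{-n}(M)$. It is \emph{partially hyperbolic} if there are a continuous invariant splitting $E^s\oplus E^c\oplus E^u$ over $\Lambda$ and constants $C$ and $0<\eps<\lambda_-\le\lambda_+<m$, with $\eps<1<m$, such that for unit vectors in the respective bundles and all $n\ge 0$,
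\[
\|D\Psi^n v^s\|\le C\eps^n,\quad
C^{-1}\lambda_-^n\le \|D\Psi^n v^c\|\le C\lambda_+^n,\quad
\|D\Psi^n v^u\|\ge C^{-1}m^n .
\]
The strong unstable leaves, tangent to $E^u$, are contained in $\Lambda$. Suppose that all of them are dense. By compactness, for every $\delta>0$ all large enough discs in the leaves are $\delta$-dense, and hence $\Lambda$ is topologically mixing.

A \emph{Gibbs $u$-state} is an invariant probability measure on $\Lambda$ whose conditional measures on local strong unstable leaves are absolutely continuous. We use the following facts (see~\cite{PS} and~\cite[Section~11.2]{BDV}).
\begin{itemize}
\item[(G1)] If $\ell$ is a probability measure with bounded density on a disc in a strong unstable leaf, then every accumulation point of $\frac1n\sum_{j<n}\Psi^j_*\ell$ is a Gibbs $u$-state.
\item[(G2)] Almost every ergodic component of a Gibbs $u$-state is a Gibbs $u$-state. The support of a Gibbs $u$-state is a union of strong unstable leaves.
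\end{itemize}

\subsection{Branched manifolds and random dynamical systems}

The following version of Williams' notion is convenient for us.

\begin{definition}
A \emph{branched manifold} of dimension $k$ is a compact metric space $X$ with a family of continuous maps $\xi:U\to\R^k$, called \emph{charts}, whose open domains cover $X$, such that:
\begin{itemize}
\item Near each point of their common domain, two charts are related by $\xi'=\gamma\circ\xi$, where $\gamma$ is a $C^\infty$ diffeomorphism between open sets.
\item Through each $p\in U$ passes a \emph{sheet}: a continuous right inverse of $\xi$, defined near $\xi(p)$ and sending $\xi(p)$ to $p$.
\item The \emph{smooth} functions, that is, those that are locally $C^\infty$ functions of a chart, separate the points of $X$.
\end{itemize}
\end{definition}

Charts need not be injective. By the Stone--Weierstrass theorem, every open cover admits a smooth partition of unity. The transition maps define a tangent bundle $TX$.

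A continuous map $F$ between branched manifolds is an \emph{immersion} if locally $\xi'\circ F=\gamma\circ\xi$ for a diffeomorphism $\gamma$. It is \emph{flattening} if, in addition, each point has a neighbourhood on which $F(p)$ depends only on $\xi(p)$. A \emph{branched curve} is a branched manifold of dimension one with increasing transition maps. Immersions of branched curves are always assumed to be increasing in charts.

A \emph{random system} $(f_0,\dots,f_{m-1})$ on a branched curve $Y$ is a list of flattening immersions $Y\to Y$, repetitions allowed. At each step one of them is applied, independently and with probability $1/m$. We write $(y_n)$ for the resulting Markov chain. It is generated by the \emph{step skew product}
\begin{equation}\label{eq:step}
S:[0,1)\times Y\to[0,1)\times Y,\qquad S(\theta,y)=\bigl(m\theta \bmod 1,\ f_{\lfloor m\theta\rfloor}(y)\bigr),
\end{equation}
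when $\theta$ is distributed according to the Lebesgue measure.

\section{Piecewise affine maps}\label{sec:affine}

\subsection{A uniformly expanding example}

A locally finite tiling of $\R$ by compact intervals is \emph{admissible} if the lengths of adjacent tiles have ratio $\frac12$, $1$ or $2$. The \emph{picture} of such a tiling at a point $u\in\R$ consists of $u$ and the two adjacent tiles whose midpoints surround $u$. If $u$ is itself a midpoint, it consists of $u$ and that tile alone. Pictures are considered up to increasing affine maps. (This is a form of the collaring of tiles used in~\cite{AP}.)

The set $Y$ of pictures is a wedge of three circles, one for each ratio. It is a branched curve: a chart is the coordinate of $u$ when a chosen tile of the picture is identified with $[0,1]$. The transition maps are affine. The \emph{position} $x(y)\in[0,1)$ of $y\in Y$ is this coordinate for the half-open tile that contains $u$. At most three points of $Y$ have a given position.

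Divide every tile into $27$ equal \emph{cells}, and consider the following rules, each of which produces a new tiling.
\begin{itemize}
\item Rule $A$: the new tiles are the cells.
\item Rule $B$: the new tiles are the halves of the cells.
\item Rule $C_k$, for $0\le k\le27$: for every old tile $[u_0,u_0+27\delta]$, mark the three intervals
\[
u_0+\delta[k-2,k-1],\quad u_0+\delta[k-1,k+1],\quad u_0+\delta[k+1,k+2].
\]
The new tiles are the marked intervals and the remaining parts of the cells.
\end{itemize}
For $k\le 1$ and $k\ge26$ the marked intervals protrude into a neighbouring tile.

\begin{lemma}\label{l:rules}
Each rule preserves admissibility and induces a flattening immersion $Y\to Y$. In terms of positions,
\begin{equation}\label{eq:position}
x\mapsto 27\cdot2^a x+c,\qquad a\in\{-2,-1,0,1\},\quad c\in\tfrac18\Z,
\end{equation}
where $a$ and $c$ depend on the point of $Y$. The rules $A$ and $B$ act by $x\mapsto27x$ and $x\mapsto54x$ modulo $1$.
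\end{lemma}

\begin{proof}
The claims for $A$ and $B$ are clear, so consider $C_k$. The marks of a tile with cell length $\delta$ protrude by $\delta$ or $2\delta$, if at all, into a neighbour whose cells have length $\delta/2$, $\delta$ or $2\delta$. They therefore cover at most four cells of the neighbour, at the end opposite to the neighbour's own marks. The only cell that can be partially covered has length $2\delta$, and then its remaining part has length $\delta$. The outer marked intervals have length $\delta$, and the unmarked tiles next to them have length $\delta/2$, $\delta$ or $2\delta$. Hence the new tiling is admissible.

On an old tile, the new tiling is determined by that tile, except on the four cells at either end, where it also depends on the neighbour at that end. So the new picture at $u$ is determined by the old one. When $u$ is near the midpoint of an old tile, it is determined by that tile and $u$. We thus get a flattening immersion.

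Finally, normalize an old tile to be $[0,1]$, so that $\delta=1/27$. A new tile that meets its interior has length $\delta/2$, $\delta$, $2\delta$ or $4\delta$, and endpoints in $\frac\delta2\Z$. This gives~\eqref{eq:position}.
\end{proof}

\begin{example}\label{ex:affine}
Take $m=100$. Let $f_0=f_{99}=A$, let $f_1,\dots,f_{28}$ be $C_0,\dots,C_{27}$, and let the other $70$ maps be equal to $B$.
\end{example}

\begin{lemma}\label{l:dense}
In Example~\ref{ex:affine}, for every non-empty open set $O\subset Y$ there is $n$ such that every point of $Y$ is sent into $O$ by some composition of exactly $n$ of the maps $f_i$.
\end{lemma}

\begin{proof}
Let $y$ have position $x\in[\frac k{27},\frac{k+1}{27})$. The positions of $C_{k+1}(y)$ and $C_k(y)$ are $\frac12(27x-k)$ and $\frac12(27x-k+1)$. These are the two solutions of $2x'=27x \bmod 1$. As $27$ is odd, it follows by induction that the compositions of length $n$ take $y$ to points with all the $2^n$ positions $x'$ that solve $2^nx'=27^nx \bmod 1$.

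Let $Y_1\subset Y$ be the circle that corresponds to the ratio $1$. Those of our points whose positions lie in the middle cell are sent by $A$ to a $27\cdot2^{-n}$-dense subset of $Y_1$. Moreover, $C_{13}(Y_1)=Y$, because this rule creates all three ratios out of a tiling by equal intervals. Hence the images of $y$ under the compositions of length $n+2$ become dense in $Y$, uniformly in $y$.
\end{proof}

\subsection{General framework: systems with junctions}\label{ss:framework}

The map~\eqref{eq:step} is discontinuous at $\theta=i/m$, where the fibre map jumps from $f_{i-1}$ to $f_i$. The next definition describes a space along which the two sides of these jumps, and of all their iterates, can be glued.

\begin{definition}
Let $(f_0,\dots,f_{m-1})$ be a random system on $Y$ with $f_0=f_{m-1}$. A \emph{junction space} for it is a branched curve $Z$ with immersions $\alpha,\beta:Z\to Y$ and flattening immersions $j_1,\dots,j_{m-1}:Y\to Z$ and $e:Z\to Z$, such that
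\begin{equation}\label{eq:junction}
\alpha j_i=f_{i-1},\qquad \beta j_i=f_i,\qquad \alpha e=f_0\alpha,\qquad \beta e=f_0\beta,
\end{equation}
and the sets $e^kj_i(Y)$, $k\ge0$, $1\le i\le m-1$, cover $Z$.
\end{definition}

\begin{theorem}\label{thm:realization}
Let $(f_0,\dots,f_{m-1})$ be a random system on a branched curve $Y$, with $m\ge2$ and $f_0=f_{m-1}$. Assume that:
\begin{itemize}
\item[(H1)] It has a junction space.
\item[(H2)] The derivative of every composition of $n$ of its maps lies between $C^{-1}\lambda_-^n$ and $C\lambda_+^n$, for some constants $C$ and $0<\lambda_-\le\lambda_+<m$.
\item[(H3)] For every non-empty open set $O\subset Y$ there is $n$ such that every point of $Y$ is sent into $O$ by some composition of exactly $n$ of its maps.
\end{itemize}
Then there are a $C^\infty$ diffeomorphism $\Psi$ of a sphere, a compact domain $M$ with $\Psi(M)\subset\intrr M$, and a Borel map $\Pi=(\theta,y):M\to[0,1)\times Y$ with $\Pi\circ\Psi=S\circ\Pi$, such that:
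\begin{enumerate}
\item The attractor $\Lambda$ in $M$ is partially hyperbolic, with $\dim E^c=\dim E^u=1$ and center rates $\lambda_\pm$.
\item The map $\theta \bmod 1$ is a smooth submersion. Outside $\{\theta=0\}$ the map $\Pi$ is continuous and is a smooth submersion in the charts of $Y$, and the level sets of $y$ are tangent to $E^s\oplus E^u$ along $\Lambda$.
\item For every $y_0\in Y$, some segment of a strong unstable leaf is mapped by $\Pi$ bijectively onto $[0,1)\times\{y_0\}$, with $\theta$ as a regular parameter.
\item Every strong unstable leaf is dense in $\Lambda$.
\end{enumerate}
\end{theorem}

We prove this theorem in Section~\ref{sec:construction}. Let us check that it applies to our example.

\begin{lemma}\label{l:hypotheses}
Example~\ref{ex:affine} satisfies {\rm(H1)--(H3)}, with $\lambda_-=27/4$ and $\lambda_+=54$.
\end{lemma}

\begin{proof}
Property (H3) is Lemma~\ref{l:dense}. The metric on $Y$ in which all tiles have unit length is within a bounded factor of a continuous one, so (H2) follows from~\eqref{eq:position}.

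To prove (H1), call two admissible tilings \emph{commensurate} if, whenever a tile of one meets a tile of the other, their four endpoints differ by integer multiples of $1/32$ of the larger of the two lengths. Let $T$ be admissible, and let a tile of $T$ have cell length $\delta$ and an endpoint at $0$. For any rule, the new tiles that meet this tile have endpoints in $\frac\delta4\Z$ and lengths $2^a\delta$ with $-2\le a\le3$. Hence $f_{i-1}T$ and $f_iT$ are commensurate. Applying $A$ to both tilings divides all lengths by $27$ and preserves commensurability.

The \emph{joint picture} of two tilings at $u$ is the pair of their pictures at $u$, considered up to a common increasing affine map. Let $Z$ be the set of joint pictures, at all points of $\R$, of the pairs
\[
(A^kf_{i-1}T,\ A^kf_iT),\qquad k\ge0,\quad 1\le i\le m-1,\quad T\text{ admissible}.
\]
By commensurability, only finitely many configurations of tiles occur in these pictures. So $Z$ is a finite graph. Its vertices are the pictures in which $u$ is a midpoint for at least one of the two tilings, and its edges are traced by moving $u$. The same charts as for $Y$ make it a branched curve, and moving $u$ in a fixed pair of tilings gives a sheet through each point.

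Let $\alpha$ and $\beta$ extract the first and the second picture. Let $j_i$ send the picture of $T$ to the joint picture of $(f_{i-1}T,f_iT)$, and let $e$ apply $A$ to both tilings. The locality established in the proof of Lemma~\ref{l:rules} shows that $j_i$ and $e$ are well-defined flattening immersions. The relations~\eqref{eq:junction} and the covering property hold by construction.
\end{proof}

\subsection{Random dynamics on the rational points}\label{ss:drift}

For a positive integer $q$ coprime to $6$, let $\DD_q\subset Y$ be the set of points whose position is a rational number with reduced denominator $2^Gq$ for some $G\ge0$. We call $G=G(y)$ the \emph{level} of $y$. The sets $\DD_q$ are pairwise disjoint, and each has finitely many points of a given level. By~\eqref{eq:position}, each of them is preserved by all the maps of Example~\ref{ex:affine}.

The next lemma is the drift argument of~\cite[Section~3]{GK} in our setting.

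\begin{lemma}\label{l:drift}
For every $y_0\in\DD_q$ one has $\sup_n\Prob(G(y_n)>L)\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
If $G(y)\ge1$, then $A$ preserves the level, $B$ lowers it by $1$, and by~\eqref{eq:position} each $C_k$ raises it by at most $2$. If $G(y)=0$, the new level is at most $3$. The function
\[
\gamma(s)=\tfrac1{100}\bigl(2+28e^{2s}+70e^{-s}\bigr)
\]
satisfies $\gamma(0)=1$ and $\gamma'(0)<0$, so we can fix $s>0$ with $\gamma(s)<1$. For $V=e^{sG}$ we obtain
\[
\E V(y_{n+1})\le\gamma(s)\,\E V(y_n)+e^{3s}.
\]
Thus $\E V(y_n)$ is bounded, and Markov's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:realization} to Example~\ref{ex:affine}. As $\lambda_->1$, the first two conclusions hold.

Fix $q$ and $y_0\in\DD_q$. Take a segment of a strong unstable leaf that is mapped onto $[0,1)\times\{y_0\}$, and let $\ell$ be the measure $d\theta$ on it. Then $\Pi_*\Psi^n_*\ell$ is the product of the Lebesgue measure and the law of $y_n$. Let $\mu$ be an accumulation point of $\frac1n\sum_{j<n}\Psi^j_*\ell$; by (G1), it is a Gibbs $u$-state. Its image under $\theta \bmod 1$ is the Lebesgue measure, so $\mu(\{\theta=0\})=0$. For each $L$, the set
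\[
\{\theta=0\}\cup\{y\in\DD_q,\ G(y)\le L\}
\]
is closed. By Lemma~\ref{l:drift}, its $\mu$-measure tends to $1$ as $L\to\infty$. Hence $\mu$ gives full mass to $\{\theta\neq 0,\ y\in\DD_q\}$.

By (G2), some ergodic Gibbs $u$-state $\mu_q$ gives full mass to the same set, and its support is $\Lambda$ because the leaves are dense. The measures $\mu_q$ are distinct, since the sets $\DD_q$ are disjoint. As $\DD_q$ is countable, $\mu_q$ is carried by countably many hypersurfaces tangent to $E^s\oplus E^u$ along $\Lambda$. Their union has zero area in every two-dimensional unstable leaf, so $\mu_q$ is not the SRB measure.
\end{proof}

\section{Smooth maps: losing the physical measure}\label{sec:smooth}

\subsection{Smoothing the example: two neutral points}

We now take $Y=\Sc=\R/\Z$ and $\varphi(x)=3x$. Let $g$ be the circle homeomorphism given by
\[
g(x)=\tfrac x3\ \text{ on }[0,\tfrac13],\qquad g(x)=x-\tfrac29\ \text{ on }[\tfrac13,\tfrac89],\qquad g(x)=3x-2\ \text{ on }[\tfrac89,1],
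\]
and put
\[
g_{i,k}(x)=g\bigl(x-\tfrac i3\bigr)+\tfrac i9+\tfrac k3,\qquad i,k\in\{0,1,2\}.
\]
On $[\frac i3,\frac{i+1}3]$, the maps $g_{i,0},g_{i,1},g_{i,2}$ are the three inverse branches of $\varphi$. On an interval where $g_{i,k}$ has slope $3^a$, one has $\varphi^2\circ g_{i,k}=\varphi^{2+a}$.

Choose a $C^\infty$ circle map $\psi$ of degree $3$ that fixes $0$ and $\frac12$, satisfies $\psi'>1$ at all other points, and near each fixed point $p$ is given by
\begin{equation}\label{eq:flat}
\psi(p\pm x)=p\pm\frac1{\log(e^{1/x}-1)},\qquad x>0 \text{ small}.
\end{equation}
This germ is infinitely tangent to the identity, and its derivative exceeds $1$ for $x\neq0$. The inverse branches of $\psi$ shorten every arc. So, as for expanding maps, $\psi=h^{-1}\varphi h$ for an orientation-preserving homeomorphism $h$ fixing $0$ and $\frac12$.

\begin{lemma}[After Ghys--Sergiescu~\cite{GS}]
The maps $f=h^{-1}g_{i,k}h$ are $C^\infty$ diffeomorphisms.
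\end{lemma}

\begin{proof}
On each piece one has $\psi^2\circ f=\psi^{2+a}$, so $f$ is a smooth local diffeomorphism inside the pieces. Let $x$ be a common endpoint of two pieces, with exponents $a,a'\in\{-1,0,1\}$. As $h(x)$ is a triadic rational, $\psi^{l}(x)=0$ for some $l\ge1$. On the two sides of $x$, the map $\psi^{l+1}\circ f$ equals $\psi^{a+1}\circ\psi^{l}$ and $\psi^{a'+1}\circ\psi^{l}$. These have the same Taylor series at $x$, since $\psi$ is infinitely tangent to the identity at $0$. Hence $\psi^{l+1}\circ f$, and therefore $f$, is a $C^\infty$ local diffeomorphism at $x$.
\end{proof}

\begin{example}\label{ex:smooth}
Let $f_0=f_{m-1}=\id$, let $f_1,\dots,f_9$ be the maps $h^{-1}g_{i,k}h$, and let the other $m-11$ maps be equal to $\psi$. Here $m\ge66$ is chosen larger than the derivatives of all these maps.
\end{example}

This system satisfies (H2) by the choice of $m$. It satisfies (H3), because the compositions of length $n$ take a point to all of its preimages under $\psi^n$. For (H1), let $Z$ be the disjoint union of $m-1$ circles and $e=\id$. Let $j_i$ identify $\Sc$ with the $i$-th circle, and on that circle put $\alpha=f_{i-1}$ and $\beta=f_i$.

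\subsection{Absence of a physical measure}

We first show that a typical orbit of $\psi$ makes visits to each fixed point that dwarf its whole past.

\begin{lemma}\label{l:visits}
For Lebesgue-a.e.\ $x$, each $p\in\{0,\frac12\}$ and all $\delta,R>0$, there is an integer $T\ge R$ such that $\psi^k(x)$ is $\delta$-close to $p$ for all $k\in[T/R,T]$.
\end{lemma}

\begin{proof}
The two fixed points divide the circle into two arcs. Each arc consists of three subarcs, labelled $0,1,2$ from left to right, and $\psi$ maps each subarc onto one of the two arcs. Apart from a countable set of points, the itinerary of $x$ splits uniquely into \emph{blocks} of the forms
\[
1,\quad 0^k1,\quad 0^k2,\quad 2^k1,\quad 2^k0\qquad(k\ge1).
\]
A block that starts with $0$ or $2$ describes a stay near an endpoint of the current arc, and we say that it \emph{lingers} at that fixed point. Let $\tau_1,\tau_2,\dots$ be the lengths of the blocks, and put $\Sigma_n=\tau_1+\dots+\tau_n$. Let $\mF_n$ be the $\sigma$-algebra generated by the initial arc and the first $n$ blocks.

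We recall the standard distortion estimate (cf.~\cite{Th}). Let $Q$ be the subinterval of an arc on which the first block is a given word of length $\tau$. Then $\psi^\tau$ maps $Q$ onto an arc. The intervals $Q,\dots,\psi^{\tau-2}(Q)$ have disjoint interiors and $\log\psi'$ is Lipschitz, so the iterates of $\psi$ up to time $\tau$ have uniformly bounded distortion on $Q$. Also $(\psi^\tau)'\ge\lambda>1$ on $Q$, because each block contains a step made at a definite distance from both fixed points. For an atom of $\mF_n$, the $i$-th block from the end therefore contributes $O(\lambda^{-i})$ to the total length of the first $\Sigma_n$ iterates of the atom. Hence $\psi^{\Sigma_n}$ maps the atom onto an arc with distortion bounded independently of $n$.

By~\eqref{eq:flat}, the quantity $e^{1/|x-p|}$ drops by $1$ at each iteration near $p$. So the intervals on which the itinerary starts with $0^t$ or $2^t$ have lengths comparable to $1/\log t$. Both fixed points are endpoints of each arc. We conclude that there are $c,C>0$ such that, for all $n\ge0$ and all integers $t\ge2$,
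\begin{equation}\label{eq:tails}
\begin{gathered}
\Prob(\tau_{n+1}>t\mid\mF_n)\le \frac C{\log t},\\
\Prob(\tau_{n+1}>t,\ \text{block $n+1$ lingers at }p\mid\mF_n)\ge \frac c{\log t}.
\end{gathered}
\end{equation}

Let $E_K$ be the event that some block $i$ lingers at $p$ and satisfies $\tau_i>K(\Sigma_{i-1}+1)$. Condition on $\mF_n$, take $t$ large, and let $i>n$ be the first index with $\tau_i>t$. Comparing the second bound of~\eqref{eq:tails} at $t^2$ with the first at $t$, we see that with probability at least $c/(2C)$ block $i$ lingers at $p$ and has length greater than $t^2$. The probability that $i>n+\sqrt t$ is at most $(1-c/\log t)^{\lfloor\sqrt t\rfloor}$, which tends to $0$. If $i\le n+\sqrt t$, then $\Sigma_{i-1}\le\Sigma_n+t^{3/2}$. Letting $t\to\infty$, we obtain $\Prob(E_K\mid\mF_n)\ge c/(2C)$ for every $n$. By L\'evy's zero--one law, $\Prob(E_K)=1$ for all $K$.

During a block that lingers at $p$, the orbit is $\delta$-close to $p$ except for a number of final steps that is bounded in terms of $\delta$. Taking $K$ large finishes the proof.
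\end{proof}

The drift now transfers these visits to the random orbits. This is a simple form of the argument of~\cite[Section~4.2]{GK}, in which a random orbit follows the forward $\psi$-orbit of its starting point.

\begin{lemma}\label{l:oscillation}
Let $H:\Sc\to[0,1]$ be continuous, equal to $1$ near $0$ and to $0$ near $\frac12$. In Example~\ref{ex:smooth}, for Lebesgue-a.e.\ $y_0$, almost surely
\[
\limsup_{T\to\infty}\frac1T\sum_{n<T}H(\psi^2(y_n))\ge\frac45,\qquad
\liminf_{T\to\infty}\frac1T\sum_{n<T}H(\psi^2(y_n))\le\frac15 .
\]
\end{lemma}

\begin{proof}
At every step, $\psi^2(y_{n+1})=\psi^{2+a_n}(y_n)$ for some $a_n\in\{-1,0,1\}$, and we can take $a_n=1$ if the map applied is $\psi$. Put
\[
s_n=a_0+\dots+a_{n-1},\qquad l_0=2,\qquad l_{n+1}=\max(2,\,l_n-a_n).
\]
By induction, $l_n+s_n\ge2$ and
\begin{equation}\label{eq:follow}
\psi^l(y_n)=\psi^{l+s_n}(y_0)\quad\text{for all } l\ge l_n .
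\end{equation}

Let $\sigma_n=1$ if the map applied at step $n$ is $\psi$, and $\sigma_n=-1$ otherwise. These variables are i.i.d., $\Prob(\sigma_n=1)\ge\frac56$, and $a_n\ge\sigma_n$. Hence, almost surely, $n/2\le s_n\le n$ for all large $n$. Moreover, $l_n\le r_n$, where $r_0=2$ and $r_{n+1}=\max(2,r_n-\sigma_n)$. The reflected walk $(r_n)$ is positive recurrent. Its stationary law is geometric, with ratio at most $\frac15$. So, almost surely, the times with $r_n=2$ have density at least $\frac45$. At these times $l_n=2$, and~\eqref{eq:follow} gives $\psi^2(y_n)=\psi^{2+s_n}(y_0)$.

Now let $y_0$ satisfy Lemma~\ref{l:visits}, choose $\delta$ such that $H$ is constant on the $\delta$-neighbourhood of each fixed point $p$, and take the corresponding $T\ge R$. For all large $n\in[2T/R,T-2]$ with $r_n=2$, we have $2+s_n\in[T/R,T]$, and so $H(\psi^2(y_n))=H(p)$. Letting $R\to\infty$, first for $p=0$ and then for $p=\frac12$, gives the two inequalities.
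\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:historic}]
Apply Theorem~\ref{thm:realization} to Example~\ref{ex:smooth}. The strong unstable leaves are dense, and it suffices to prove the second conclusion for a.e.\ $b\in M$. The map $\Pi$ is a submersion outside a null set, so preimages of Lebesgue null sets are null. Thus, for a.e.\ $b$, the sequence $\theta(\Psi^n b)$ is equidistributed and $y_n=y(\Psi^n b)$ satisfies the conclusion of Lemma~\ref{l:oscillation}.

Suppose that the empirical measures of such a point converge to $\mu$. Then $\mu(\{\theta=0\})=0$. The function $H\circ\psi^2\circ y$ is bounded and continuous outside $\{\theta=0\}$, so its Birkhoff averages converge. This contradicts Lemma~\ref{l:oscillation}.
\end{proof}

\section{Construction of the attractors}\label{sec:construction}

It remains to prove Theorem~\ref{thm:realization}. We first make the step skew product continuous on a branched surface, and then thicken this surface.

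\subsection{A branched surface}

Let $X$ be obtained from $Y\sqcup([-\frac12,\frac12]\times Z)$ by identifying $(-\frac12,z)$ with $\alpha(z)$ and $(\frac12,z)$ with $\beta(z)$. Define $\kappa=(\theta,y):X\to[0,1)\times Y$ by
\[
\kappa(\tau,z)=(\tau,\beta(z))\ \text{ if }\tau\ge0,\qquad
\kappa(\tau,z)=(\tau+1,\alpha(z))\ \text{ if }\tau<0,
\]
and by $\kappa(y)=(\frac12,y)$ on $Y$. This map is continuous outside $\{\theta=0\}$, and $\theta\bmod 1$ is continuous everywhere.

As charts of $X$ we take $(\tau,\xi_Z(z))$ for $|\tau|<\frac12$ and $(\theta,\xi_Y(y))$ for $\theta\neq0$, where $\xi_Z$ and $\xi_Y$ are charts of $Z$ and $Y$. The transition maps have the form
\begin{equation}\label{eq:transition}
(\theta,x)\mapsto(\theta+\mathrm{const},\gamma(x)),\qquad\gamma'>0 .
\end{equation}
Smooth functions separate points: it suffices to take functions of $\theta$, and their products with smooth functions of $z$ or of $y$, cut off inside these two kinds of charts.

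Sheets clearly exist through the points with $|\tau|<\frac12$. By (H3), the closed set $\bigcup_if_i(Y)$ is all of $Y$, so each point of $Y$ has the form $f_i(y')$ with $0\le i\le m-2$. Take a sheet of $Y$ through $y'$. Its images under $j_i$ and $j_{i+1}$, with $j_0:=j_{m-1}$, have the same projection to $Y$ under $\beta$ and $\alpha$ respectively. They give the two halves of a sheet of $X$ through $f_i(y')$. So $X$ is a branched surface.

Define $F:X\to X$ as follows. If $\kappa(p)=(\theta,y)$ and $|m\theta-i|\le\frac12$ for some $1\le i\le m-1$, put
\[
F(p)=(m\theta-i,\ j_i(y)).
\]
The remaining points have the form $(\tau,z)$ with $|\tau|\le\frac1{2m}$, and we put
\[
F(\tau,z)=(m\tau,\ e(z)).
\]
By~\eqref{eq:junction} and $f_0=f_{m-1}$, these formulas agree where they overlap, and
\begin{equation}\label{eq:semiconj}
\kappa\circ F=S\circ\kappa .
\end{equation}
In charts, $F$ has the form $(\theta,x)\mapsto(m\theta+\mathrm{const},\gamma(x))$. It is a flattening immersion, because $e$ and the $j_i$ are.

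\subsection{Thickening the surface}

Williams~\cite{W} realized expanding immersions of branched manifolds by attractors. We need a version without expansion that retains the smooth structure, so we give a proof.

\begin{lemma}\label{l:thickening}
For every $\eps\in(0,1)$ there are a $C^\infty$ diffeomorphism $\Psi$ of a sphere, a compact domain $M$ with $\Psi(M)\subset\intrr M$, a continuous map $\pi:M\to X$ with $\pi\circ\Psi=F\circ\pi$, and a constant $C$, such that:
\begin{itemize}
\item[(a)] For every chart $\xi$ of $X$, the map $\xi\circ\pi$ is a smooth submersion. The bundle $E^s=\ker D(\xi\circ\pi)$ satisfies $\|D\Psi^n|_{E^s}\|\le C\eps^n$.
\item[(b)] If $\pi(b)=\pi(b')$, then $d(\Psi^nb,\Psi^nb')\le C\eps^n$ for all $n\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: an open manifold.} By compactness, we can cover $X$ by small open sets $U_1,\dots,U_r$, with bounded charts $\xi_1,\dots,\xi_r$, such that on $U_i$ the point $F(p)$ depends only on $\xi_i(p)$, and on $U_i\cap U_j$ one has $\xi_j=\gamma_{ij}\circ\xi_i$ for a single diffeomorphism $\gamma_{ij}$. Let $\rho=(\rho_1,\dots,\rho_r)$ be a smooth partition of unity subordinate to this cover. Put $\eta=1/(10r)$, and take a smooth function $\chi$ that vanishes on $(-\infty,2\eta]$ and equals $1$ on $[3\eta,\infty)$. For $p\in X$ and $v\in(-\eta,\eta)^r$, set
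\[
t=\rho(p)+v,\qquad \Theta(p,v)=\bigl(t,\ \chi(t_1)\xi_1(p),\dots,\chi(t_r)\xi_r(p)\bigr)\in\R^{3r}.
\]
If $\chi(t_i)\ne0$, then $\rho_i(p)>\eta$ and so $p\in U_i$; the other terms are understood to be zero. The map $\Theta$ is continuous, and uniformly Lipschitz in $v$.

We claim that its image $N$ is a submanifold. At every point of $N$, some $t_i$ exceeds $3\eta$. On $N\cap\{t_i>3\eta\}$, the pair $(t,\xi_i)$ is among the coordinates, and the other coordinates are the smooth functions $\chi(t_j)\gamma_{ij}(\xi_i)$ of this pair. The pair ranges over an open set, as one sees by moving $p$ along a sheet and adjusting $v$. This proves the claim, and $(t,\xi_i)$ are local coordinates on $N$. The $t$-directions form a trivial subbundle of $TN$, and by~\eqref{eq:transition} the quotient is a sum of two oriented line bundles. Hence $TN$ is trivial.

\emph{Step 2: a local diffeomorphism.} Fix $0<\eps_0<\min(\eta/4,\eps/2)$ and put
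\[
\pi_0(\Theta(p,v))=F(p),\qquad \Phi(\Theta(p,v))=\Theta(F(p),\eps_0t).
\]
These maps are well defined: $\Theta(p,v)$ determines $t$ and some $\xi_i(p)$ with $p\in U_i$, and hence it determines $F(p)$. Clearly $\pi_0\circ\Phi=F\circ\pi_0$. If $\sigma$ is a sheet through $p$, then in local coordinates
\[
\pi_0(t,\xi)=F(\sigma(\xi)),\qquad
\Phi(t,\xi)=\bigl(\rho(F(\sigma(\xi)))+\eps_0t,\ \gamma(\xi)\bigr),
\]
where $\gamma$ is the diffeomorphism that represents $F$. Thus $\pi_0$ is continuous and is a submersion in charts, and $\Phi$ is a smooth local diffeomorphism that contracts the $t$-directions by the factor $\eps_0$. If $\pi_0(\zeta)=\pi_0(\zeta')=p$, then for $n\ge1$ the points $\Phi^n(\zeta)$ and $\Phi^n(\zeta')$ have the form $\Theta(F^{n-1}p,v)$ and $\Theta(F^{n-1}p,v')$, with $|v-v'|=O(\eps_0^n)$.

The set $\Phi(N)$ lies in the compact set $\Theta(X\times[-\eta/2,\eta/2]^r)$. Choose a compact submanifold with boundary $M_0\subset N$, of codimension zero, that contains this set in its interior.

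\emph{Step 3: a diffeomorphism of a sphere.} Take $l$ large and $D=\dim N+l$. As $TN$ is trivial, $N$ embeds in $\R^D$ with trivial normal bundle. A tubular neighbourhood then identifies $M=M_0\times B^l$, where $B^l$ is the closed unit ball, with a compact domain in $\R^D$. Let $\iota:M_0\to\R^l$ be an embedding with $|\iota|\le\frac12$. The map $\zeta\mapsto(\Phi(\zeta),\iota(\zeta))$ embeds $M_0$ in $\intrr M$. It is transverse to the fibres $B^l$, because $\Phi$ is a local diffeomorphism.

For large $D$, any two embeddings of $M_0$ in $\R^D$ are isotopic, by general position. Join the zero section to our embedding by an isotopy, and carry the framing of the normal bundle along it. At the end, the normal bundle is identified with the tangent bundle to the fibres, so the framing is given by a smooth map $L:M_0\to \mathrm{GL}_l(\R)$. For small $\eps_1>0$, the map
\[
\Psi(\zeta,w)=\bigl(\Phi(\zeta),\ \iota(\zeta)+\eps_1L(\zeta)w\bigr)
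\]
parametrizes a thin tubular neighbourhood with this framing. Hence it is an embedding of $M$ in $\intrr M$, and it is isotopic to the inclusion $M\subset\R^D$. By the isotopy extension theorem, it extends to a compactly supported diffeomorphism of $\R^D$, and thus to a diffeomorphism of $\mathbb{S}^D$. (For these facts on tubular neighbourhoods and isotopies, see~\cite[Chapters~4 and~8]{H}.)

Finally, put $\pi(\zeta,w)=\pi_0(\zeta)$, and take $\eps_1$ so small that $\eps_1\|L\|<\eps/2$. The map $\Psi$ is a skew product over $\Phi$ that contracts the fibres by at least the factor $\eps/2$. So (a) and (b) follow from Step~2.
\end{proof}

\subsection{Strong unstable leaves}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Apply Lemma~\ref{l:thickening} with $\eps<\min(1,\lambda_-)$, and put $\Pi=\kappa\circ\pi$. By~\eqref{eq:semiconj}, we have $\Pi\circ\Psi=S\circ\Pi$.

The quotient $TM/E^s$ is identified with $\pi^*TX$, and $D\Psi$ acts on it as $DF$. By~\eqref{eq:transition}, $TX$ is the sum of a horizontal and a vertical line bundle, both invariant. The horizontal one is expanded by the factor $m$. On the vertical one, by~\eqref{eq:semiconj}, $DF^n$ agrees up to a bounded factor with the derivative of a composition of $n$ of the maps $f_i$. Since $\eps<\lambda_-\le\lambda_+<m$, the bundle $E^s$ has a unique continuous invariant complement over $\Lambda$. The lifts of the vertical and horizontal bundles to this complement are $E^c$ and $E^u$. This proves (1) and~(2).

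Along a strong unstable leaf, $\theta\bmod 1$ is a regular parameter that runs over the whole line, while the vertical coordinate of $\pi$ is locally constant in every chart. As smooth functions separate points, $z$ is constant while the leaf crosses the strip $|\tau|<\frac12$, and $y$ is constant while $\theta$ runs over $[0,1)$. So every leaf is a concatenation of segments, each mapped by $\Pi$ onto some $[0,1)\times\{y\}$. We call the $\pi$-image of such a segment a \emph{column over $y$}.

We claim that $\pi(W)$ is dense in $X$ for every leaf $W$. Let $O\subset X$ be open and non-empty. It contains a point $(\tau,e^kj_i(y_*))$ with $|\tau|<\frac12$, so
\[
O'=\{y\in Y:(\tau,e^kj_i(y))\in O\}
\]
is open and non-empty. Take $n$ for $O'$ as in (H3). By~\eqref{eq:semiconj}, the $F^n$-image of any column contains a column over some $y'\in O'$. The $F$-image of the latter contains $[-\frac12,\frac12]\times\{j_i(y')\}$, and $k$ further iterates give a set containing $[-\frac12,\frac12]\times\{e^kj_i(y')\}$, which meets $O$. As $\pi(\Psi^{-(n+1+k)}W)$ contains a column, $\pi(W)$ meets $O$. This proves the claim. In particular $\pi(\Lambda)=X\supset Y$, and (3) follows.

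To prove (4), fix a leaf $W$, a point $b\in\Lambda$ and an integer $n$. By Lemma~\ref{l:thickening}(b) and compactness, there is $\delta>0$ such that $d(\pi b',\pi b'')<\delta$ implies $d(\Psi^nb',\Psi^nb'')<2C\eps^n$. By the claim, there is $b'\in\Psi^{-n}(W)$ with $d(\pi b',\pi\Psi^{-n}b)<\delta$. Then $\Psi^n(b')\in W$ is $2C\eps^n$-close to $b$. As $n$ is arbitrary, $W$ is dense in $\Lambda$.
\end{proof}

\end{document}
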